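\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A_\alpha}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\weak}{\mathcal S_{1,\infty}}
\newcommand{\poly}{\mathbb C[z,w]}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\bf Essential normality of distinguished quotient modules over the bidisk via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhao and Zhu proved that if a finitely generated submodule of a weighted Bergman module over the bidisk contains a distinguished polynomial, then its quotient is $(1,\infty)$-essentially normal, provided that the weight is a large enough integer. We give a short proof which uses no earlier essential normality theorem and no structure theory of distinguished varieties. The main step is to multiply together the rotations of the polynomial by roots of unity. The proof works for every real weight $\alpha\geq-1$, and it shows that the $m$-th singular value of each commutator is $O(1/m)$. We also give a direct proof of the accompanying theorem on Hilbert-Schmidt submodules.
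\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 47A13, 46H25, 47B10

\medskip
\noindent{\bf Key Words}. Essential normality, distinguished polynomial, quotient module, Graeffe transform, Hilbert-Schmidt submodule

\section{Introduction}

This paper is concerned with quotients of weighted Bergman modules over the bidisk by submodules that need not be generated by polynomials. For $\alpha>-1$, let $\A(\D^2)$ be the space of holomorphic functions on $\D^2$ that are square integrable for the probability measure proportional to $(1-|z|^2)^\alpha(1-|w|^2)^\alpha\,dV$, and put $\mathcal A_{-1}(\D^2)=H^2(\D^2)$. In all cases the reproducing kernel is
$$(1-\bar\lambda z)^{-\alpha-2}(1-\bar\mu w)^{-\alpha-2},$$
and the space is the tensor square of its one-variable analogue $\A(\D)$.

A submodule is a closed subspace $\M$ invariant under the multiplication operators $M_q$, $q\in\poly$. The smallest submodule containing $f_1,\ldots,f_r$ is written $[f_1,\ldots,f_r]_\alpha$, and such submodules are called finitely generated. On $\M$ and on the quotient module $\N=\M^\perp$, polynomials act by
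$$R_q=M_q|_{\M},\qquad S_q=P_{\N}M_q|_{\N}.$$
Let $s_1(A)\geq s_2(A)\geq\cdots$ be the singular values of a compact operator $A$. The Macaev ideal $\mathcal L^{(1,\infty)}$ is defined by the condition $s_1(A)+\cdots+s_m(A)=O(\log m)$. It contains the self-adjoint two-sided ideal
$$\weak=\{A:s_m(A)=O(1/m)\}.$$
One calls $\N$ $(1,\infty)$-essentially normal if $[S_f^*,S_g]\in\mathcal L^{(1,\infty)}$ for all polynomials $f,g$.

The problem of essential normality goes back to Arveson's conjecture on the ball \cite{Arv}. On the polydisc, results of Clark \cite{Cla} and of Wang and Zhao \cite{WZ1,WZ2} connect it with the distinguished varieties of Agler and McCarthy \cite{AM}. A polynomial $p$ is distinguished if every irreducible component of $Z(p)$ meets $\D^2$, and the closure of $V=Z(p)\cap\D^2$ meets $\partial\D^2$ only in $\T^2$. Repeated factors are allowed. Let $m_V$ and $n_V$ be the largest cardinalities of the fibers of the two coordinate projections of $V$. The main theorem of Wang, Zhao and Zhu reads as follows.

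\begin{thm}[{\cite[Theorem 1.2]{WZZ}}]\label{thm:WZZ}
Let $p$ be a distinguished polynomial with variety $V$, and let $\alpha\geq\max\{m_V,n_V\}-2$ be an integer. If a finitely generated submodule $\M$ of $\A(\D^2)$ contains $p$, then $\M^\perp$ is $(1,\infty)$-essentially normal.
\end{thm}

The proof in \cite{WZZ} is a reduction to the case $\M=[p]_\alpha$. That case is a theorem of Guo, Wang and Zhao \cite{GWZ}, proved by means of a Grassmannian structure on distinguished quotient modules, and it is the source of the restriction on $\alpha$.

Recently, Guo, Wang and Zhu \cite{GWZhu} characterized the essentially normal algebraic quotients of $H^2(\D^2)$. Their proof of compactness takes place in the Calkin algebra and gives no rate. Separately, after a study of the geometry of distinguished polynomials, they obtain $\weak$ estimates for distinguished algebraic quotients of the Hardy module, including vector-valued ones \cite[Theorems 1.5 and 1.7]{GWZhu}.\footnote{This description follows the statements and the outline in the introduction of \cite{GWZhu}. We have not compared our argument in detail with Sections 4--6 of that paper.} Together with \cite[Theorem 4.5]{WZZ}, this gives the conclusion of Theorem \ref{thm:WZZ} for $\alpha=-1$.

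The only property of a distinguished polynomial that we use is
\begin{equation}\label{eq:faces}
p\neq0\quad\text{everywhere on }(\D\times\T)\cup(\T\times\D).
\end{equation}
To check it, suppose that $p(z_0,w_0)=0$ with $|z_0|<1=|w_0|$. The line $w=w_0$ misses $\D^2$, so it is not a component of $Z(p)$, and $p(\cdot,w_0)\not\equiv0$. By Hurwitz's theorem, $p(\cdot,tw_0)$ has zeros tending to $z_0$ as $t\uparrow1$. Thus $(z_0,w_0)\in\overline V$, a contradiction. The set $\T\times\D$ is treated in the same way. Consequently Theorem \ref{thm:WZZ} is contained in the following result.

\begin{thm}\label{thm:main}
Let $\alpha\geq-1$ be real, and let $\M$ be a finitely generated submodule of $\A(\D^2)$ containing a polynomial $p$ that satisfies \eqref{eq:faces}. Then, on $\M^\perp$, the operators $S_z$ and $S_w$ are unitary modulo $\weak$, and
$$[S_f^*,S_g]\in\weak\quad\text{for all }f,g\in\poly.$$
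In particular, $\M^\perp$ is $(1,\infty)$-essentially normal.
\end{thm}

Here is the idea. A submodule that contains $p$ also contains
$$\prod_{\omega^j=1}p(\omega z,w),\qquad j=1,2,\ldots.$$
This is the classical root-powering transform of Dandelin and Graeffe (see \cite{Hou} for its history). It involves only the powers $1,z^j,\ldots,z^{nj}$ of $z$, where $n=\deg_zp$. For $w\in\T$ its coefficients are at most $2^n$ times the constant one, whatever $j$ is. Hence, modulo $p$, a high power of $w$ can be traded at bounded cost for $n$ high powers of $z$. Summing squares over $j$ gives the required estimate. Singular points, multiplicities and intersections of components need no separate treatment.

If $p$ satisfies \eqref{eq:faces} and $B_1,B_2$ are nonconstant finite Blaschke products, then the polynomial obtained by clearing denominators in $p(B_1(z),B_2(w))$ satisfies \eqref{eq:faces} as well. So we also recover \cite[Theorem 1.4]{WZZ}, without its assumption that $p$ is quasi-homogeneous.

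\begin{cor}
Let $p$ be distinguished, and let $B_1,B_2$ be nonconstant finite Blaschke products. If a finitely generated submodule $\M$ of $H^2(\D^2)$ contains $p(B_1(z),B_2(w))$, then $\M^\perp$ is $(1,\infty)$-essentially normal.
\end{cor}

The main application in \cite{WZZ} concerns the core operator of Guo and Yang \cite{GY},
$$C_\M=I-R_zR_z^*-R_wR_w^*+R_{zw}R_{zw}^*.$$
One of our lemmas leads to a direct proof of it too.

\begin{thm}[{\cite[Theorem 1.7]{WZZ}}]\label{thm:HS}
If a finitely generated submodule $\M$ of $H^2(\D^2)$ contains a nonzero polynomial, then $C_\M$ is Hilbert-Schmidt.
\end{thm}

Yang \cite{Ya1} had conjectured that finite generation alone is enough. Luo, Yang and Zu \cite{LYZ} recently disproved this. Using the model theory of contractions, they also showed that the polynomial in Theorem \ref{thm:HS} may be replaced by any nonzero bounded holomorphic function. We do not reprove that stronger result.

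Section 2 contains the estimate for $I-S_zS_z^*$. In Section 3 we bound the dimension of $\ker S_z$ and finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:HS} is proved in Section 4, and Section 5 gives two examples. The proofs do not rely on any result from the papers cited above.

\section{$(1,\infty)$-essentially co-isometric compressions}

Throughout this section, $p$ is a polynomial with no zeros on $\D\times\T$, and $n=\deg_zp$. For $u\in\mathbb C[w]$ we write $\|u\|_\infty=\max_{\T}|u|$, so that $\|M_u\|\leq\|u\|_\infty$. The key lemma is a statement about polynomials only.

\begin{lem}\label{lem:trade}
There are an integer $L\geq1$ and a constant $c$ such that, for every $j\geq1$,
\begin{equation}\label{eq:trade}
w^{Lj}\equiv v_j(w)+\sum_{l=1}^n u_{j,l}(w)z^{lj}\pmod p
\end{equation}
for some $v_j,u_{j,l}\in\mathbb C[w]$ with $\|v_j\|_\infty\leq c\,2^{-j}$ and $\|u_{j,l}\|_\infty\leq c$.
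\end{lem}

\begin{proof}
The polynomial $b(w)=p(0,w)$ has no zeros on $\T$. After scaling $p$, we may assume $\|b\|_\infty\leq1$. For fixed $w\in\T$, the hypothesis gives
$$p(z,w)=b(w)\prod_{s=1}^n(1-a_sz),\qquad|a_s|\leq1,$$
where some $a_s$ may be zero. Since $\prod_{\omega^j=1}(1-\omega t)=1-t^j$, the polynomial $p_j(z,w)=\prod_{\omega^j=1}p(\omega z,w)$ takes the value $b(w)^j\prod_s(1-a_s^jz^j)$. Comparing coefficients of powers of $z$, we obtain polynomials $q_{j,l}\in\mathbb C[w]$ with
\begin{equation}\label{eq:graeffe}
p_j=b(w)^j+\sum_{l=1}^nq_{j,l}(w)z^{lj},\qquad|q_{j,l}|\leq\binom nl|b|^j\ \text{ on }\T.
\end{equation}

It remains to replace $b^j$ by a power of $w$. Choose $\rho\in(0,1)$ so that $b\neq0$ on $\rho\leq|w|\leq1$, and then $L\geq 1$ so that $|w^L/b|\leq1/2$ on $|w|=\rho$. Let $\sum_k\beta_kw^k$ be the Laurent series of $(w^L/b)^j$ in a neighborhood of this closed annulus. Cauchy's estimate gives $|\beta_{-k}|\leq2^{-j}\rho^k$ for $k\geq1$. Take $K$ with $\sum_{k>K}|\beta_k|\leq2^{-j}$, and put $g_j=\sum_{k=0}^K\beta_kw^k$. Then $|(w^L/b)^j-g_j|\leq2^{-j}/(1-\rho)$ on $\T$, so
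$$v_j=w^{Lj}-g_jb^j\quad\text{satisfies}\quad\|v_j\|_\infty\leq\frac{2^{-j}}{1-\rho}.$$
Set $u_{j,l}=-g_jq_{j,l}$. By \eqref{eq:graeffe}, $|u_{j,l}|\leq2^n|g_jb^j|\leq2^n(1+\|v_j\|_\infty)$ on $\T$. The two sides of \eqref{eq:trade} differ by $g_jp_j$, which is a multiple of $p$.
\end{proof}

Next we record three formulas on $\A(\D^2)$. Put $\gamma_k=\binom{k+\alpha+1}{k}$. The functions $e_{i,k}=\sqrt{\gamma_i\gamma_k}\,z^iw^k$ form an orthonormal basis, and we write $f_{i,k}=\langle f,e_{i,k}\rangle$. The operator $M_w^{*j}$ sends $e_{i,k}$ to $\sqrt{\gamma_{k-j}/\gamma_k}\,e_{i,k-j}$ if $j\leq k$, and to $0$ otherwise; $M_z^{*j}$ acts likewise on the first index. Let
$$D=(I-M_zM_z^*)^{1/2}.$$
This contraction commutes with $M_w^*$, and
\begin{equation}\label{eq:delta}
D^2e_{i,k}=\delta_ie_{i,k},\qquad\delta_0=1,\quad\delta_i=\frac{\alpha+1}{i+\alpha+1}\quad(i\geq1).
\end{equation}
Since $\|Dh\|^2=\|h\|^2-\|M_z^*h\|^2$, telescoping gives
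\begin{equation}\label{eq:zsum}
\sum_{j\geq0}\|DM_z^{*j}f\|^2\leq\|f\|^2.
\end{equation}
Finally, the binomial identity $\gamma_0+\cdots+\gamma_k=\frac{k+\alpha+2}{\alpha+2}\gamma_k$ gives
\begin{equation}\label{eq:wsum}
\sum_{j\geq0}\|M_w^{*j}Df\|^2=\sum_{i,k}\frac{k+\alpha+2}{\alpha+2}\,\delta_i|f_{i,k}|^2.
\end{equation}
For general $f$ the sum \eqref{eq:wsum} may be infinite. For $f\in[p]_\alpha^\perp$, Lemma \ref{lem:trade} lets us control it by \eqref{eq:zsum}.

\begin{prop}\label{prop:coiso}
Let $\alpha\geq-1$, and let $\M$ be any submodule of $\A(\D^2)$ containing $p$. Then $I-S_zS_z^*\in\weak$ on $\N=\M^\perp$.
\end{prop}

\begin{proof}
Let $f\in\N$. As polynomials are dense, $p\A(\D^2)\subset\M$, and so $M_q^*f=0$ for every polynomial multiple $q$ of $p$. Hence \eqref{eq:trade} yields
$$M_w^{*Lj}Df=M_{v_j}^*Df+\sum_{l=1}^nM_{u_{j,l}}^*DM_z^{*lj}f,$$
and therefore
$$\|M_w^{*Lj}Df\|\leq c\Big(2^{-j}\|f\|+\sum_{l=1}^n\|DM_z^{*lj}f\|\Big),\qquad j\geq1.$$
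By \eqref{eq:zsum}, each of the $n+1$ terms in parentheses, viewed as a sequence in $j$, has $\ell^2$-norm at most $\|f\|$. Since $\|M_w^{*j}Df\|$ is nonincreasing in $j$,
$$\sum_{j\geq0}\|M_w^{*j}Df\|^2\leq L\sum_{j\geq0}\|M_w^{*Lj}Df\|^2\leq L\big(1+c^2(n+1)^2\big)\|f\|^2.$$
Combine this with \eqref{eq:wsum} and with the bound $i\delta_i\leq\alpha+1$ from \eqref{eq:delta}. We get a constant $c_1$, depending only on $p$ and $\alpha$, such that
\begin{equation}\label{eq:smooth}
\sum_{i,k}(i+k)\,\delta_i|f_{i,k}|^2\leq c_1\|f\|^2,\qquad f\in\N.
\end{equation}

Let $d$ be the total degree of $p$. We may assume $d\geq1$, for otherwise $\N=\{0\}$. Let $\mathcal P_t$ be the space of polynomials of total degree less than $t$, with $\mathcal P_t=\{0\}$ for $t\leq0$. For an integer $t\geq1$, the projection $P_\N$ annihilates $p\mathcal P_{t-d}\subset\mathcal P_t$, so
$$\dim P_\N\mathcal P_t\leq\dim\mathcal P_t-\dim\mathcal P_{t-d}\leq dt.$$
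If $f\in\N\ominus P_\N\mathcal P_t$, then $f_{i,k}=0$ for $i+k<t$, and \eqref{eq:smooth} gives $\|Df\|^2\leq c_1\|f\|^2/t$. Thus $D|_\N$ lies within $\sqrt{c_1/t}$ of an operator of rank at most $dt$. Since $S_z^*=M_z^*|_\N$, we have $I-S_zS_z^*=(D|_\N)^*(D|_\N)$. This operator is therefore compact, and
$$s_{dt+1}(I-S_zS_z^*)\leq c_1/t,\qquad t=1,2,\ldots,$$
which proves the proposition.
\end{proof}

\section{Essential normality of non-algebraic quotient modules}

Finite generation is needed only to show that $\ker S_z$ is finite dimensional. The count of generators in the next proof is the one in \cite[Lemma 4.1]{WZZ}, where it is credited to \cite{LIY}.

\begin{lem}\label{lem:kernel}
Let $\alpha\geq-1$. Suppose that $\M=[f_1,\ldots,f_r]_\alpha$ contains a polynomial $p$ such that $b=p(0,\cdot)$ has no zeros on $\T$. Then the operator
$$\Gamma:\M\oplus\A(\D)\to\M,\qquad\Gamma(f,g)=zf+p\,g(w),$$
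is bounded below, and its range $\mathcal R$ satisfies
$$\dim\ker S_z\leq\dim\M/\mathcal R\leq r\deg b.$$
\end{lem}

\begin{proof}
On $\A(\D)$, multiplication by $w-\lambda$ is invertible if $|\lambda|>1$. If $|\lambda|<1$, it is injective with closed range $\{h:h(\lambda)=0\}$. Hence $M_b$ is bounded below on $\A(\D)$, and $M_z$ is bounded below on $\A(\D^2)$. If $h=zf+pg$, then $bg=h(0,\cdot)$ has norm at most $\|h\|$. So $\|g\|$ is at most a constant times $\|h\|$, and the same holds for $\|f\|$ because $zf=h-pg$. Thus $\Gamma$ is bounded below, and $\mathcal R$ is closed.

The space $\mathcal R$ contains $z\M$ and is invariant under $M_w$, so it is a submodule. It contains $p$, hence also $p\A(\D^2)\supset p\M$. Modulo the ideal $(z,p)=(z,b)$, every polynomial is a linear combination of the $w^k$ with $0\leq k<\deg b$. Therefore the closed subspace
$$\mathcal R+\operatorname{span}\{w^kf_s:0\leq k<\deg b,\ 1\leq s\leq r\}$$
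contains all polynomial multiples of $f_1,\ldots,f_r$, and so it equals $\M$. This is the second inequality.

If $h\in\ker S_z$, then $zh\in\M$. Suppose that $zh=zf+pg\in\mathcal R$. Setting $z=0$ gives $g=0$, so $h=f\in\M\cap\M^\perp=\{0\}$. Thus $h\mapsto zh+\mathcal R$ embeds $\ker S_z$ in $\M/\mathcal R$.
\end{proof}

As in \cite{WZZ}, we pass between the two defect operators by polar decomposition. If $A=U|A|$, then $U^*U=I-P_{\ker A}$ and $U^*AA^*U=A^*A$, so
\begin{equation}\label{eq:polar}
I-A^*A=U^*(I-AA^*)U+P_{\ker A}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:coiso} gives $I-S_zS_z^*\in\weak$, and Lemma \ref{lem:kernel} gives $\dim\ker S_z<\infty$. By \eqref{eq:polar}, $I-S_z^*S_z\in\weak$. Condition \eqref{eq:faces} is symmetric in $z$ and $w$, so the same holds for $S_w$.

The classes of $S_z$ and $S_w$ in the $*$-algebra $B(\M^\perp)/\weak$ are therefore commuting unitaries. Their adjoints are their inverses, so they generate a commutative $*$-algebra. Hence $[S_f^*,S_g]\in\weak$ for all polynomials $f$ and $g$.
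\end{proof}

\section{Hilbert-Schmidtness of finitely generated submodules}

In this section $\alpha=-1$, and we deduce Theorem \ref{thm:HS} from Lemma \ref{lem:kernel}. The argument is a telescoping trace estimate of Berger--Shaw type, in the spirit of \cite{Ya1}, for Yang's fringe operator \cite{Ya2}. The relation between that operator and $C_\M$ is known; see \cite[Lemma 3.1]{LYZ}. The reduction in Step 2 follows \cite[Section 5]{WZZ}.

\begin{proof}[Proof of Theorem \ref{thm:HS}]
Let $P=I-R_zR_z^*$ and $Q=R_wPR_w^*$. These are the projections of $\M$ onto $\mathcal W=\M\ominus z\M$ and onto $w\mathcal W$, and $C_\M=P-Q$.

\medskip
{\bf Step 1.} Suppose that $\M$ contains a polynomial $p$ such that $p(0,\cdot)$ has no zeros on $\T$. Let $F=PR_w|_{\mathcal W}$ be the fringe operator, and define
$$X:H^2(\D)\to\mathcal W,\qquad Xg=P\big(p\,g(w)\big).$$
We have $\|Xg\|=\inf_{f\in\M}\|\Gamma(f,g)\|$, and the range of $X$ is $P\mathcal R$. So $X$ is Fredholm by Lemma \ref{lem:kernel}. Since $wz\M\subset z\M$, we also have $FXg=X(wg)$. As $F$ is a contraction, $X^*(I-F^*F)X$ is positive, and
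$$\Tr X^*(I-F^*F)X=\sum_{k\geq0}\big(\|Xw^k\|^2-\|Xw^{k+1}\|^2\big)\leq\|p\|^2.$$
Because $X$ is invertible modulo finite rank operators, $I-F^*F$ is of trace class. The range of $F$ contains $X(wH^2(\D))$, so $\dim\ker F^*<\infty$. By \eqref{eq:polar} with $A=F^*$, the operator $I-FF^*$ is of trace class too. For $x\in\mathcal W$,
$$\|(I-Q)x\|^2=\|x\|^2-\|F^*x\|^2,\qquad\|(I-P)wx\|^2=\|x\|^2-\|Fx\|^2.$$
Summing over an orthonormal basis of $\mathcal W$ shows that $(I-Q)P$ and $(I-P)Q$ are Hilbert-Schmidt. Hence so is $C_\M=P(I-Q)-(I-P)Q$.

\medskip
{\bf Step 2.} In general, take a nonzero polynomial $p\in\M$ of least total degree. It has no factor $w-\xi$ with $\xi\in\T$: such a factor is cyclic in $H^2(\D)$, so $p/(w-\xi)$ would lie in $\M$. Thus $p(\cdot,\xi)$ has finitely many zeros for each $\xi\in\T$. Away from finitely many $\xi$, these zeros are locally analytic functions of $\xi$. As $\xi$ runs over $\T$, they therefore fill a set of area zero, and we can choose $a\in\D$ such that $p(a,\cdot)$ has no zeros on $\T$.

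Put $\varphi(z)=\frac{a-z}{1-\bar az}$ and $\kappa(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}$. The unitary $U_af=\kappa(z)f(\varphi(z),w)$ conjugates the algebra of multiplications by functions in the bidisk algebra onto itself. So $\M'=U_a\M$ is a finitely generated submodule. It contains the polynomial $(1-\bar az)^{\deg_zp}p(\varphi(z),w)$, whose restriction to $z=0$ is $p(a,\cdot)$. By Step 1, $C_{\M'}$ is Hilbert-Schmidt.

Finally, $U_a^*M_zU_a=M_\varphi$ and $U_a^*M_wU_a=M_w$. Moreover $I-R_\varphi R_\varphi^*=R_\kappa PR_\kappa^*$, as one sees on multiplying by $I-\bar aR_z$ on the left and by its adjoint on the right. Since $R_\kappa$ commutes with $R_w$, it follows that
$$U_a^*C_{\M'}U_a|_\M=R_\kappa C_\M R_\kappa^*.$$
As $R_\kappa$ is invertible, $C_\M$ is Hilbert-Schmidt.
\end{proof}

\section{Examples}

The first example shows why repeated factors cause no difficulty.

\begin{exam}
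Let $p=(w-z)^n$. Then $p_j=(w^j-z^j)^n$, and \eqref{eq:trade} holds with $L=n$ and $v_j=0$:
$$w^{nj}\equiv\sum_{l=1}^n(-1)^{l+1}\binom nl w^{(n-l)j}z^{lj}\pmod p.$$
The multiplicity $n$ affects only the constants.
\end{exam}

The second shows that the rate in Proposition \ref{prop:coiso} cannot be improved for any weight.

\begin{exam}
Restriction to the diagonal identifies $[z-w]_\alpha^\perp$ with the space on $\D$ whose kernel is $(1-\bar\lambda z)^{-2\alpha-4}$, and it carries $S_z$ to multiplication by $z$. By the computation giving \eqref{eq:delta}, the eigenvalues of $I-S_zS_z^*$ are
$$\frac{2\alpha+3}{k+2\alpha+3},\qquad k=0,1,2,\ldots.$$
\end{exam}

\end{document}
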